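\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ds}{{\rm dist}}
\newcommand{\ze}{\epsilon}
\newcommand{\stm}[2]{\vskip 5pt\noindent{\bf #1} {\it #2}\vskip 5pt}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\vskip 5pt}
\title{Gibbs Entropy and Relaxation Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\small {\bf Abstract}}

{\small Rondoni and Cohen argued that the coarse-grained Gibbs entropy of a dissipative system relaxes in a time which depends on the partition. We obtain the law of this relaxation for Sinai--Ruelle--Bowen states in any dimension. With cells of size $e^{-L}$, the entropy at time $n$ is at least $-\sum_j c_j\min(\chi_j n,L)-o(L)$, where the $\chi_j$ are the contraction rates and the $c_j$ are the deficits of the Ledrappier--Young partial dimensions. Equality holds, uniformly in time, if there are at most two rates or if the Kaplan--Yorke formula is valid. The entropy production then switches on in steps, at the times $L/\chi_j$. With three rates equality can fail: two systems with the same attractor, exponents and partial dimensions may relax along different curves.}

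\section{Introduction}
Much of the dynamical theory of driven systems is guided by the following principle \cite{GC}:

\stm{Chaotic Hypothesis (Gallavotti--Cohen):}{Macroscopic quantities in a steady state of many particles may be computed as if the dynamics were transitive and Anosov.}

When phase space volume contracts, the stationary state is a singular Sinai--Ruelle--Bowen (SRB) measure, and the Gibbs entropy of an evolving ensemble decreases without bound. Gaspard (G) \cite{G}, Breymann, T\'el and Vollmer (BTV) \cite{BTV}, and Gilbert and Dorfman (GD) \cite{GD} therefore turned to coarse-grained entropies. Their aim was to recover the balance
\begin{equation}
\Delta_{tot}S=\Delta_eS+\Delta_iS
\label{bal}
\end{equation}
between entropy flow and entropy production in Irreversible Thermodynamics (IT).

Rondoni and Cohen (RC) \cite{RC} objected that such an entropy stays away from its stationary value for as long as one pleases, if the cells are small enough. Their argument is qualitative. It does not say how long the transient lasts, or what the entropy does in the meantime.

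In this paper we address both questions. Let $\ze=e^{-L}$ be the cell size, and $-\chi_j$ the negative Lyapunov exponents. Let $c_j$ be the amount by which the stationary measure falls short of full dimension in the $j$-th direction. The relaxation law is
\begin{equation}
S_\ze(n)=\Sigma_L(n)+o(L),\qquad
\Sigma_L(n)=-\sum_{j}c_j\min(\chi_jn,L).
\label{law}
\end{equation}
We prove it as a lower bound in general. We prove it as an equality under a condition which covers all systems with at most two contraction rates, and all systems obeying the Kaplan--Yorke formula. Uniform hyperbolicity is not needed, and flows are included. Sections 2 and 3 give the setting, the earlier work and the theorem. Section 4 contains the proof. Section 5 draws the consequences for IT, and shows that the condition cannot be dropped.

\section{Gibbs entropy and dissipative dynamical systems}
Let $f$ be a $C^2$ diffeomorphism of a compact Riemannian manifold $M$ of dimension $d$, with normalized volume $\nu$.\footnote{The results quoted below involve only a neighbourhood of the attractor, so $f$ may also be an embedding of a trapping region into its interior.} An ensemble $\mu_0\ll\nu$ evolves into $\mu_n=\mu_0\circ f^{-n}$, with density $\rho_n$. We set $k_B=1$. The Gibbs entropy $S_G(n)=-\int\rho_n\log\rho_n\,d\nu$, when finite, obeys \cite{Ru96}
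\begin{equation}
S_G(n+1)-S_G(n)=\int\log|\det Df|\,d\mu_n .
\label{SG}
\end{equation}

\subsection{Stationary states}
Let $\mu$ be an ergodic invariant probability measure. Its distinct negative Lyapunov exponents are $-\chi_1<\dots<-\chi_r$, with $r\ge1$ and multiplicities $m_1,\dots,m_r$. Put $m_0=d-\sum_{j\ge1}m_j$ and $\chi_{r+1}=0$. Sums over $j$ run from $1$ to $r$. For $\mu$-a.e.\ $z$, the set
\[
W^j(z)=\Big\{y:\ \limsup_{k\to\infty}\tfrac1k\log\ds(f^ky,f^kz)\le-\chi_j\Big\}
\]
is an immersed manifold \cite{Ru79}, whose intrinsic distance we call $\ds^j$. The largest of these, $W^r(z)$, is the stable manifold. We assume throughout:

\stm{Attraction Hypothesis:}{The Kolmogorov--Sinai entropy $h$ of $\mu$ equals the sum of the positive exponents. Moreover, there is a pair of random points $(X,Z)$ such that $X$ has law $\mu_0$, the law of $Z$ has a density $g$ with respect to $\mu$, and $X\in W^r(Z)$ almost surely.}

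The first part is equivalent to the SRB property \cite{LY1}. The second holds for the SRB measure of a transitive Anosov diffeomorphism and every $\mu_0\ll\nu$. To see this, cover $M$ by small product boxes. In the box containing $X$, draw an unstable plaque according to $\mu$, and slide $X$ along its stable leaf to a point $Z$ of that plaque. The stable holonomy is absolutely continuous, and the conditional measures of $\mu$ have positive densities, so the law of $Z$ has a density.

The same construction applies to the time-$\tau$ map of a transitive Anosov flow, using weak unstable plaques; $\mu$ is ergodic for all but countably many $\tau$. Carried out on Pesin sets, it also applies to ergodic SRB measures without zero exponents, for $\mu_0$ carried by the stable manifolds of typical points \cite{PS}.

We write $X_k=f^kX$ and $Z_k=f^kZ$. Since $Z_k$ has density $g\circ f^{-k}$, we have for every $k$
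\begin{equation}
P(Z_k\in E)\le\psi(\mu(E)),\qquad
\psi(\beta)=\sup_{\mu(F)\le\beta}\int_Fg\,d\mu ,
\label{ui}
\end{equation}
and $\psi(\beta)\to0$ as $\beta\to0$.

\subsection{Partial dimensions}
We use four results from Ledrappier and Young (LY) \cite[\S\S7--8]{LY2}, applied to $f^{-1}$; see also \cite{Ru79,BP}. Let $\eta\in(0,1)$ be less than a tenth of each gap $\chi_j-\chi_{j+1}$, $1\le j\le r$, and let $\eta_0$ be sufficiently small compared with $\eta$. The statements hold on an invariant set of full measure.

\vskip 5pt\noindent
{\bf F1 (Lyapunov charts).} Split $\mathbb R^d$ into blocks, one for each exponent, and let $|v|$ be the largest Euclidean norm of a block component. There are a measurable $\ell\ge1$ with $\ell(f^{\pm1}z)\le e^{\eta_0}\ell(z)$, and charts $\Phi_z:\{|v|\le1/\ell(z)\}\to M$ with $\Phi_z(0)=z$, such that
\[
K_0^{-1}\ds(\Phi_zv,\Phi_zv')\le|v-v'|\le\ell(z)\,\ds(\Phi_zv,\Phi_zv')
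\]
for a constant $K_0$. In the charts, $f$ is a block diagonal linear map plus a map with Lipschitz constant at most $\eta_0$. On the block of exponent $\lambda$, the linear map multiplies lengths by factors between $e^{\lambda-\eta_0}$ and $e^{\lambda+\eta_0}$.

The chart at $z$ thus contains the open ball of radius $\ell(z)^{-2}$ about $z$. We write $\Lambda=\{\ell\le\ell_0\}$.

\vskip 5pt\noindent
{\bf F2 (Local manifolds).} Let $W^j_\rho(z)$ be the set of $y$ with $\ds(f^ky,f^kz)\le\rho e^{-(\chi_j-\eta)k}$ for all $k\ge0$. For each $\ell_0$ there is $\kappa>0$ such that, if $z\in\Lambda$ and $\rho\le\kappa$, this set lies between the balls of $W^j(z)$ with centre $z$ and radii $\kappa\rho$ and $\rho/\kappa$.

\vskip 5pt\noindent
{\bf F3 (Entropy formula).} There is a measurable partition $\xi_j$ whose atom $\xi_j(z)$ is a neighbourhood of $z$ in $W^j(z)$. Its conditional measures $\mu^j_z$ have pointwise dimension $\gamma_1+\dots+\gamma_j$, where the {\em partial dimensions} satisfy $0\le\gamma_j\le m_j$. Let $V^j(z,N,\rho)$ be the set of $y\in W^j(z)$ with $\ds^j(f^{-k}y,f^{-k}z)<\rho$ for $0\le k\le N$. Then
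\[
\lim_{\rho\to0}\limsup_{N\to\infty}-\frac1N\log\mu^j_z\big(V^j(z,N,\rho)\big)=h_j:=\sum_{i\le j}\gamma_i\chi_i ,\qquad h_r=h .
\]

\noindent
{\bf F4 (Dimension bound).} By Theorem F of \cite{LY2},
\[
\limsup_{\rho\to0}\frac{\log\mu(B(z,\rho))}{\log\rho}\le D:=m_0+\sum_j\gamma_j .
\]

We put $h_0=0$ and define the {\em deficits} $c_j=m_j-\gamma_j$. The phase space contraction rate, which for thermostatted systems is the entropy production rate, and the codimension of $\mu$ are then
\begin{equation}
\sigma=-\int\log|\det Df|\,d\mu=\sum_jc_j\chi_j,\qquad d-D=\sum_jc_j .
\label{sig}
\end{equation}
The Kaplan--Yorke dimension $D_{KY}$ \cite{KY} is the largest value of $m_0+\sum\gamma_j$ compatible with $0\le\gamma_j\le m_j$ and $\sum\gamma_j\chi_j=h$. Moving entropy from a stronger to a weaker direction increases this sum. Hence the Kaplan--Yorke formula $D=D_{KY}$ holds exactly when there is no pair $i<j$ with $\gamma_i>0$ and $c_j>0$.

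\section{The coarse-grained approach}
Let ${\cal A}_\ze$ be any family of measurable partitions of $M$ whose cells have diameter at most $C\ze$ and volume at least $\ze^d/C$, with $C$ fixed. Put $L=\log(1/\ze)$.

\stm{Coarse-grained entropy:}{For a probability measure $m$,
\[
S_\ze(m)=-\sum_{A\in{\cal A}_\ze}m(A)\log\frac{m(A)}{\nu(A)},\qquad S_\ze(n)=S_\ze(\mu_n).
\]}

Up to an additive constant this is the entropy used by G and GD. It is never positive. It equals $H(m)-dL+O(1)$, where $H(m)$ is the Shannon entropy of the cell probabilities.

\subsection{The Rondoni--Cohen results}
RC fix a time and let $\ze\to0$. Then $S_\ze$ approaches $S_G$, so by Eq.(\ref{SG}) it still decreases at a rate close to $\sigma$ long after the observables have relaxed. They conclude that its relaxation time depends on the partition, and that the terms of Eq.(\ref{bal}) are misidentified during the transient \cite[\S\S4.2--4.3]{RC}. They also show that the stationary value diverges, in a model with equal weights on the occupied cells. The curves joining the two regimes are only sketched, in their Fig.~4.

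\subsection{Later results}
The debate continued in \cite{CR,GND}, mainly for multibaker maps and Lorentz gases. For measure preserving dynamics, coarse-grained entropies were studied rigorously by Kozlov, Piftankin and Treschev \cite{KT,PT}. Latora and Baranger \cite{LB} observed numerically a linear growth for ensembles started in one cell. Falcioni, Palatella and Vulpiani \cite{FPV} examined the limits of that behaviour. They also give the heuristic argument that a contracting direction ceases to count once its width falls below $\ze$.

The closest work on dissipative systems that we know is Fouxon's perturbative treatment of weak dissipation \cite{F}. There the stationary correlations at distance $\ze$ are built up during a time $L/\chi_1$, and the information dimension is found to be $D_{KY}$. On the rigorous side, the stationary value $S_\ze(\mu)\sim-(d-D)L$ is known in the absence of zero exponents, from the exact dimensionality of $\mu$ \cite{Y,LY2,BPS}. We know of no earlier theorem on the dissipative transient in the joint limit $n\propto L$.

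\subsection{The relaxation law}
We say that $\mu$ satisfies the {\em ordering condition} if
\begin{equation}
\mbox{there is no pair $i<j<r$ with $\gamma_i>0$ and $c_j>0$.}
\label{ord}
\end{equation}
This holds if $D=D_{KY}$. It also holds, whatever the partial dimensions, if $r\le2$. In particular it holds for Anosov diffeomorphisms with $d\le3$ and Anosov flows with $d\le4$. We write $x^+=\max(x,0)$.

\stm{Relaxation Theorem:}{As $\ze\to0$, one has $S_\ze(\mu)=-(d-D)L+o(L)$, and the following hold uniformly in $n\ge0$.

(a) $S_\ze(n)\ge\Sigma_L(n)-o(L)$.

(b) Uniformly over the integers $0\le t\le n$,
\begin{equation}
S_\ze(n)\le\sum_j\Big[\gamma_j(\chi_jt-L)^+-c_j\min\big(L,\max(\chi_jt,\chi_rn)\big)\Big]+o(L).
\label{up}
\end{equation}

(c) $S_\ze(n)=\Sigma_L(n)+o(L)$ for $n\le L/\chi_1$ and for $n\ge L/\chi_r$. Under the ordering condition, this holds for all $n$.}

\section{Proof of the relaxation law}
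The probability of a cell is bounded by the number of histories which end in it, times the volume of each. Knowing the cell at time $n$ places the orbit, $k$ steps earlier, close to a single manifold $W^j$, where $j$ counts the rates with $\chi_jk>L$. One further step into the past then costs the entropy $h_j$. This picture, like the use of good and bad blocks of time, is adapted from the stationary theory of LY. Here it must be applied to an ensemble which is not carried by the attractor.

Put $s=1+1/\chi_r$. Constants $C$ may depend on $\eta$, $\ell_0$ and the other parameters fixed below, but not on $L$, $n$ or $t$.

\subsection{The volume of one history}
\stm{Lemma 1:}{Let $0\le j\le r$, and let two orbits lie in the charts at $f^kz$ for $k_1\le k\le k_2$. Let $u_k$ be the difference of their coordinates, $u_k^-$ its part in the blocks of $-\chi_1,\dots,-\chi_j$, and $u_k^+$ the rest. Then
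\begin{align*}
|u_k|&\le e^{-(\chi_j-\eta)(k-k_1)}|u_{k_1}|&&\mbox{if }|u_k^-|>|u_k^+|,\\
|u_k|&\le e^{(\chi_{j+1}+\eta)(k_2-k)}|u_{k_2}|&&\mbox{otherwise.}
\end{align*}}

\pf By F1, $|u^-_{k+1}|\le e^{-\chi_j+\eta}|u_k|$ (and $u^-=0$ if $j=0$). If $|u_k^+|\ge|u_k^-|$, then also $|u_{k+1}^+|\ge e^{-\chi_{j+1}-\eta}|u_k|$. So dominance of $u^+$ persists forwards in time, and strict dominance of $u^-$ persists backwards. Multiply the one-step bounds. \epf

Let the {\em tube} $T(z,t)$ be the set of $y$ such that $f^{-k}y$ lies in the chart at $f^{-k}z$ for $0\le k\le t$.

\stm{Lemma 2:}{Let $z\in\Lambda$, let $B$ have diameter at most $e^{-L'}$, and put $b_j=\max(L',\chi_jt)$. For $L''\ge L'$, the set $T(z,t)\cap B$ is covered by at most
\begin{equation}
C\exp\Big\{m_0(L''-L')+\sum_jm_j(L''-b_j)^++d\eta t\Big\}
\label{cov}
\end{equation}
sets of diameter $Ce^{-L''}$. Moreover,
\begin{equation}
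\nu\big(f^{-t}(T(z,t)\cap B)\big)\le C\exp\Big\{-m_0L'-\sum_jm_jb_j+\sigma t+(d+1)\eta t\Big\}.
\label{vol}
\end{equation}}

\pf In the chart at $z$, tile each block by cubes of side $e^{-L''}$. We count the products of cubes which meet the set. It has diameter at most $\ell_0e^{-L'}$, so the cubes in the non-contracting blocks can be chosen in $Ce^{m_0(L''-L')}$ ways. Choose the others in the order $j=r,\dots,1$. At stage $j$, two points sharing the cubes already chosen have $|u^+|\le Ce^{-L''}$. By Lemma 1,
\[
|u^-|\le\max\{Ce^{-L''},\,2e^{-(\chi_j-\eta)t}\},
\]
and also $|u^-|\le\ell_0e^{-L'}$. This leaves at most $C\exp\{m_j(L''-b_j)^++m_j\eta t\}$ choices, and proves (\ref{cov}).

With $L''=\max_jb_j$, the count (\ref{cov}) bounds the volume of $T(z,t)\cap B$. In the charts, the Jacobian of one step is at least $e^{-\sigma-\eta}$. The two changes of coordinates contribute a factor at least $1/C$, because $z\in\Lambda$. This gives (\ref{vol}). \epf

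\subsection{The pasts of a strong stable manifold}
\stm{Lemma 3:}{Given $\beta>0$, there are $\ell_0$ and $\delta<1/2$ with the following property. For every large $N$ there are a compact set $K\subset\Lambda\cap f^N\Lambda$ with $\mu(K)>1-\beta$, and an integer $p\ge1$, such that for $z\in K$ and $0\le j\le r$ the set
\[
F^j_p(z)=\Big\{y\in K:\ \ds(f^ky,f^kz)\le3K_0\delta e^{-(\chi_j-\eta)k}+\tfrac1p\ \mbox{ for }0\le k\le p\Big\}
\]
is a union of at most $e^{N(h_j+\beta)}$ subsets, on each of which
\begin{equation}
\ds(f^{-k}y,f^{-k}y')\le\delta\,\ell(f^{-k}y)^{-2},\qquad0\le k\le N.
\label{near}
\end{equation}
For $j=0$, the term containing $\delta$ is omitted from the definition of $F^j_p$.}

\pf Take $\ell_0$ with $\mu(\Lambda)>1-\beta/4$, and put $\rho=3K_0\delta$. By F2 and F3, for small $\delta$ we have $W^j_\rho(z)\subset\xi_j(z)$ for all $j\ge1$ and all $z\in\Lambda$ outside a set of measure $\beta/4$. Put $\delta'=\delta\ell_0^{-2}/4$ and $\rho'=\kappa\delta'/2$, where we may assume $\delta'\le\kappa$. By F3, for large $N$,
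\begin{equation}
\mu^j_z\big(V^j(z,N,\rho')\big)\ge e^{-N(h_j+\beta)},\qquad1\le j\le r,
\label{mass}
\end{equation}
outside a set of measure $\beta/4$. Choose $K\subset\Lambda\cap f^N\Lambda$ compact, avoiding these exceptional sets, with $\mu(K)>1-\beta$.

Fix $z\in K$ and $j\ge1$. All points of $K\cap W^j_\rho(z)$ have the same conditional measure. Take a maximal family $\{y_i\}$ of them for which the sets $V^j(y_i,N,\rho')$ are disjoint. By (\ref{mass}) it has at most $e^{N(h_j+\beta)}$ members. By maximality, each $y\in K\cap W^j_\rho(z)$ satisfies $\ds^j(f^{-N}y,f^{-N}y_i)<2\rho'$ for some $i$. Then $f^{-N}y\in W^j_{\delta'}(f^{-N}y_i)$ by F2. So $K\cap W^j_\rho(z)$ is covered by the open sets
\[
U(y_i)=\{y:\ \ds(f^{k-N}y,f^{k-N}y_i)<2\delta'e^{-2\eta k}\mbox{ for }0\le k\le N\}.
\]
For $j=0$, set $W^0_\rho(z)=\{z\}$ and use the single set $U(z)$. Any two points of $K\cap U(y_i)$ satisfy (\ref{near}), since $\ell(f^{k-N}y)\le\ell_0e^{\eta k}$ for $y\in K$.

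It remains to find $p$. The sets $F^j_p$ decrease with $p$. If no $p$ works, there are an index $j$ and points $z_p\in K$, for infinitely many $p$, such that $F^j_p(z_p)$ is not covered by $e^{N(h_j+\beta)}$ sets $U(\cdot)$. Along a subsequence, $z_p\to z\in K$. Pick $x_p\in F^j_p(z_p)$ outside the open cover just constructed for $z$. A limit point of the $x_p$ lies in $K\cap W^j_\rho(z)$ and outside that cover, which is impossible. \epf

\subsection{The number of histories}
\stm{Lemma 4:}{Let $0<a<1$, and let $\eta$ be small enough, depending on $a$. There are $\ell_0$ and $k_0$ such that the following holds for all large $L$ and all integers $n,t$ with $k_0\le n-t\le n\le sL$. There is an event $G$ with $P(G)\ge1-a$, on which $Z_n\in\Lambda$, such that for every $L'\in[0,L]$ and every set $B$ of diameter at most $e^{-L'}$, the values of $X_n$ on $G\cap\{X_n\in B\}$ are covered by at most
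\begin{equation}
\exp\Big\{\sum_j\gamma_j(\chi_jt-L')^++aL\Big\}
\label{count}
\end{equation}
tubes $T(z,t)$ with $z\in\Lambda$.}

\pf {\it Choice of constants.} Let $\Gamma\ge1$ be a Lipschitz constant for $f^{\pm1}$, and put $C_f=d(2+\log\Gamma)$. Choose $\beta$ so small that, with $\psi=\psi(\beta)$,
\[
\psi+\sqrt\psi\le a/2,\qquad s(2\beta+C_f\sqrt\psi)\le a/2 .
\]
Require $2ds\eta\le a/4$, and take $\ell_0,\delta$ from Lemma 3. There is $C_1\ge1$ such that, for every $q\ge0$, $M$ can be cut into at most $C_1e^{C_fq}$ sets of diameter at most $\delta\ell_0^{-2}(e^2\Gamma)^{-q}$. Take $N$ large enough for Lemma 3 and for $2C_1\le e^{\beta N}$. This fixes $K$ and $p$. Finally, take $k_0$ such that $e^{-(\chi_r-5\eta)k_0}\le\min(\delta,1/(4p))$, and such that with probability at least $1-a/2$
\begin{equation}
\ds(X_k,Z_k)\le e^{-(\chi_r-\eta)k},\qquad\ell(Z_k)\le e^{2\eta k}\qquad\mbox{for all }k\ge k_0 .
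\label{good}
\end{equation}

{\it Blocks and gaps.} Put $t_i=n-iN$ and $I=\lfloor t/N\rfloor$. Let $G$ be the event that (\ref{good}) holds, that $Z_n\in\Lambda$, and that
\[
N\,\#\{0\le i<I:\ Z_{t_i}\notin K\}\le\sqrt\psi\,sL .
\]
By Eq.(\ref{ui}) and Markov's inequality, $P(G)\ge1-a$.

For $0\le i<I$, call the block $[t_{i+1},t_i]$ {\em regular} if $Z_{t_i}\in K$ and $t_i\le n-p$. The rest of $[n-t,n]$ forms at most $I+1$ intervals, which we call {\em gaps}. One gap ends at $n$; if $t=0$ it is that single point. On $G$ the gaps have total length $Q\le\sqrt\psi\,sL+p+2N$. At the upper end of each gap $Z$ lies in $\Lambda$, because $Z_n\in\Lambda$ and $K\subset f^N\Lambda$.

We now divide the outcomes in $G\cap\{X_n\in B\}$ into classes. First classify them by their set of regular blocks, in at most $2^I$ ways. Next cut $B$ into $Ce^{2ds\eta L}$ pieces of diameter at most $e^{-L'-2s\eta L}$, and classify them by the piece containing $X_n$. Then proceed backwards in time, refining the classes so that any two outcomes $(X,Z)$ and $(X',Z')$ in one class satisfy
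\begin{equation}
\ds(Z_k,Z_k')\le\delta\,\ell(Z_k)^{-2}
\label{ind}
\end{equation}
at all times $k$ treated so far.

By (\ref{good}), both $\ds(X_k,Z_k)$ and $\ds(X'_k,Z'_k)$ are at most $\delta\,\ell(Z_k)^{-2}$. Hence (\ref{ind}) puts $X_k$ and $X_k'$ in the chart at $Z_k$, and the difference $u_k$ of their coordinates obeys $|u_k|\le3\delta$. When the construction ends, each class therefore has its values of $X_n$ in a single tube $T(Z_n,t)$.

{\it Crossing a gap.} If the gap has length $q$, then $\ell(Z_k)\le\ell_0e^{\eta q}$ throughout it. Record which of the $C_1e^{C_fq}$ small sets contains $Z$ at its upper end. This gives (\ref{ind}) on the whole gap.

{\it Crossing a regular block.} Suppose that (\ref{ind}) holds on $[t_i,n]$ and that $[t_{i+1},t_i]$ is regular. Let $j=j(i)$ be the number of rates $\chi$ with $\chi iN>L'$, so that $\chi_{j+1}iN\le L'$. We have $|u_n|\le\ell_0e^{-L'-2s\eta L}$ and $iN\le sL$. Lemma 1 on $[t_i,n]$ gives
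\[
|u_{t_i+k}|\le\max\big\{3\delta e^{-(\chi_j-\eta)k},\ \ell_0e^{-s\eta L}\big\},\qquad0\le k\le p ,
\]
where the first entry is absent if $j=0$. For large $L$, $K_0\ell_0e^{-s\eta L}\le1/(2p)$. Passing from $X,X'$ to $Z,Z'$ changes distances by at most another $1/(2p)$. Thus $Z'_{t_i}\in F^j_p(Z_{t_i})$. Fix one outcome $(X,Z)$ in the class. Lemma 3 then splits the class into at most $e^{N(h_{j(i)}+\beta)}$ parts, in each of which (\ref{ind}) extends down to $t_{i+1}$.

{\it Total.} We have
\[
N\sum_{i<I}h_{j(i)}=\sum_j\gamma_j\chi_j\,N\,\#\{i<I:\ iN>L'/\chi_j\}\le\sum_j\gamma_j(\chi_jt-L')^+ .
\]
The remaining factors multiply to at most
\[
C\,2^I\,C_1^{I+1}\,e^{2ds\eta L+C_fQ+\beta t}\le Ce^{3aL/4},
\]
which is at most $e^{aL}$ for large $L$. \epf

\subsection{The lower bound}
We prove that, for every $a_0>0$,
\begin{equation}
\mu_n(E)\to0\quad\mbox{if $E$ is a union of at most $e^{dL+\Sigma_L(n)-a_0L}$ cells},
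\label{few}
\end{equation}
uniformly in $n$ and $E$ as $L\to\infty$. This implies (a). Indeed, the cells of probability at least $e^{-dL-\Sigma_L(n)+a_0L}$ form such a set $E$, so $H(\mu_n)\ge dL+\Sigma_L(n)-a_0L-o(L)$.

{\it Times $n\le sL$.} Take $a<a_0/2$ and $(d+1)s\eta\le a$. For $n<k_0$, (\ref{few}) follows from $\nu(E)\to0$ and $\mu_n\ll\nu$. For $n\ge k_0$, apply Lemma 4 with $t=n-k_0$ to a cell $A$, so that $L'=L-O(1)$. Choose $R$ with $P(\rho_{k_0}(X_{k_0})>R)\le a$, and let $G'$ be the part of $G$ on which $\rho_{k_0}(X_{k_0})\le R$. Multiplying (\ref{count}) by $R$ and by (\ref{vol}), we get
\begin{align*}
P(G'\cap\{X_n\in A\})&\le C\exp\Big\{\sum_j\big[\gamma_j(\chi_jn-L)^+-m_j\max(L,\chi_jn)\big]\\
&\hskip 60pt-m_0L+\sigma n+2aL\Big\}\\
&=C\exp\{-dL-\Sigma_L(n)+2aL\},
\end{align*}
where the last step uses Eq.(\ref{sig}). Hence $\mu_n(E)\le2a+Ce^{-(a_0-2a)L}$. Since $a$ is arbitrarily small, (\ref{few}) follows for these times.

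{\it Later times.} For $n\ge n_1=\lceil L/\chi_r\rceil$ we have $dL+\Sigma_L(n)=DL$. Let $E$ consist of at most $e^{(D-a_0)L}$ cells, and put $\ze'=\ze e^{a_0L/(2d)}$. Let $E_1$ and $E_2$ be the neighbourhoods of $E$ of radii $\ze'$ and $2\ze'$. The set $E_2$ meets at most $Ce^{(D-a_0/2)L}$ cells. With probability tending to one, $\ds(X_k,Z_k)<\ze'$ for all $k\ge n_1$. For each fixed $i\ge0$, the case already treated then gives
\[
P(Z_{n_1+i}\in E_1)\le\mu_{n_1+i}(E_2)+o(1)\to0 .
\]
On the other hand, for every $J$,
\[
\mu(E_1)\le\frac1J\sum_{i<J}P(Z_{n_1+i}\in E_1)+\Big\|\frac1J\sum_{i<J}g\circ f^{-i}-1\Big\|_{L^1(\mu)} .
\]
The last term tends to zero as $J\to\infty$, by the ergodic theorem. Therefore $\mu(E_1)\to0$, uniformly in $E$. By Eq.(\ref{ui}), $\mu_n(E)\le\psi(\mu(E_1))+o(1)\to0$ for all $n\ge n_1$. This completes the proof of (\ref{few}). Since $\mu(E)\to0$ too, we also obtain $H(\mu)\ge DL-o(L)$.

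\subsection{The upper bound}
There are $O(e^{dL})$ cells in all. So if ${\cal N}$ of them carry probability at least $1-3a$, the Shannon entropy is at most $\log{\cal N}+3adL+O(1)$. It therefore suffices to count cells.

By F4, there are a set $Y$ whose measure is as close to one as we wish, and a constant $C$, such that $\mu(B(z,\rho))\ge\rho^{D+\eta}/C$ for $z\in Y$ and $\rho\le1$. Thus $Y$ is covered by $C\rho^{-D-\eta}$ balls of radius $2\rho$. Taking $\rho=\ze$ gives $H(\mu)\le DL+o(L)$, which completes the statement on $S_\ze(\mu)$.

For $n<k_0$, (b) follows from $S_\ze\le0$. Let $n\ge k_0$ and put $L'=\min(L,\chi_rn)$. By (\ref{ui}) and (\ref{good}), with probability at least $1-2a$ we have $Z_n\in Y$ and $\ds(X_n,Z_n)\le e^{-L'+s\eta L}$. On this event, $X_n$ lies in one of at most
\begin{equation}
C\exp\{DL'+(1+ds)\eta L\}
\label{first}
\end{equation}
fixed sets $B$ of diameter at most $e^{-L'}$. If $n\ge L/\chi_r$, then $L'=L$, and we get $S_\ze(n)\le-(d-D)L+o(L)$. This implies (b) for all $t$.

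Let now $n<L/\chi_r$. We may assume $t\le n-k_0$, since this changes (\ref{up}) by $O(1)$. Apply Lemma 4 to each $B$, and then Lemma 2 with $L''=L$ to each tube. With probability at least $1-3a$, $X_n$ lies in a family of cells whose number is at most a constant times the product of (\ref{first}), (\ref{count}) and (\ref{cov}). Apart from $O(1)$ and an arbitrarily small multiple of $L$, the logarithm of this product is
\begin{multline*}
DL'+\sum_j\gamma_j(b_j-L')+m_0(L-L')+\sum_jm_j(L-b_j)^+\\
=dL+\sum_j\big[\gamma_j(b_j-L)^+-c_j\min(L,b_j)\big].
\end{multline*}
Since $b_j=\max(\chi_rn,\chi_jt)$ and $\chi_rn<L$, this proves (b).

For (c), take $t=n$ if $n\le L/\chi_1$, and $t=0$ if $n\ge L/\chi_r$. In both cases (b) matches (a). Under the ordering condition, let $i$ be the least index with $\gamma_i>0$, or $i=r$ if there is none. Take $t=\min(n,\lfloor L/\chi_i\rfloor)$. All the terms $\gamma_j(\chi_jt-L)^+$ then vanish. For $j\le i$ and for $j=r$,
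\[
\min\big(L,\max(\chi_jt,\chi_rn)\big)=\min(L,\chi_jn)+O(1).
\]
For $i<j<r$ we have $c_j=0$, by (\ref{ord}). So (b) again matches (a), and the theorem is proved. \epf

\section{Difficulties}
We now return to the objections of RC, and assume $\sigma>0$.

\subsection{The relaxation times difficulty}
For $0<a<1$, let $T_\ze(a)$ be the first time from which $|S_\ze(n)-S_\ze(\mu)|\le a|S_\ze(\mu)|$ holds permanently. Put
\[
\tau_-=\lim_{a\to0}\liminf_{\ze\to0}\frac{T_\ze(a)}{L},\qquad
\tau_+=\lim_{a\to0}\limsup_{\ze\to0}\frac{T_\ze(a)}{L} .
\]
Let $\chi_*$ be the weakest rate with a positive deficit.

\stm{Corollary 1:}{One always has $1/\chi_*\le\tau_-\le\tau_+\le1/\chi_r$. If the ordering condition holds, or if $c_r>0$, then $\tau_-=\tau_+=1/\chi_*$.}

\pf By (a), $S_\ze(n)-S_\ze(\mu)\ge\sum_jc_j(L-\chi_jn)^+-o(L)$. This is of order $L$ at $n=\lfloor uL\rfloor$, for every $u<1/\chi_*$. By (c), the difference is $o(L)$ for $n\ge L/\chi_r$, and for $n\ge L/\chi_*$ under the ordering condition. If $c_r>0$, then $\chi_*=\chi_r$. \epf

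Close to equilibrium $\sigma$ is small, and the result takes a simple form.

\stm{Corollary 2:}{If $0<\sigma\le m_1\chi_1$, the following are equivalent:

(i) $D=D_{KY}$;

(ii) $S_\ze(n)=-\sigma\min(n,L/\chi_1)+o(L)$, uniformly in $n$;

(iii) $\tau_-=1/\chi_1$.

\noindent If they fail, then $\tau_-\ge1/\chi_2$.}

\pf Here $D_{KY}=d-\sigma/\chi_1$. By Eq.(\ref{sig}), (i) means that $c_j=0$ for $j\ge2$. In that case (c) gives (ii), and (ii) gives (iii). If (i) fails, then $\chi_*\le\chi_2$ and Corollary 1 applies. \epf

In IT, relaxation times are set by the transport coefficients. In (ii) these coefficients enter through $\sigma$, which fixes only the depth of the plateau. The time needed to reach it is set by the resolution and by the strongest contraction rate.

\subsection{The entropy production difficulty}
Following BTV and GD, take the entropy production to be what remains of the change of $S_\ze$ after the thermostat term is subtracted. We use the fine-grained form of that term, Eq.(\ref{SG}). The production up to time $n$ is then
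\[
\Pi_\ze(n)=S_\ze(n)-S_\ze(0)-\sum_{k<n}\int\log|\det Df|\,d\mu_k .
\]
The sum equals $-\sigma n+o(n)$, by the ergodic theorem for $Z$, the convergence $\ds(X_k,Z_k)\to0$, and bounded convergence. Inserting the theorem, we obtain:

\stm{Corollary 3:}{For $n=O(L)$,
\[
\Pi_\ze(n)\ge\sum_jc_j(\chi_jn-L)^+-o(L).
\]
Equality holds up to $o(L)$ for $n\le L/\chi_1$, for $n\ge L/\chi_r$, and, under the ordering condition, for all these $n$.}

IT requires the production $\sigma n$ once the observables have relaxed. Instead, to leading order, nothing is produced before the time $L/\chi_1$. Under the ordering condition the rate then climbs a staircase, with a step of height $c_j\chi_j$ at the time $L/\chi_j$. It reaches $\sigma$ only at $L/\chi_*$. In every case an amount $(d-D)L+o(L)$ is permanently missing from the balance.

\subsection{The three rates difficulty}
One might expect the stationary state to determine the relaxation curve in all cases. It does not. For $\alpha\in\{0,1\}$, consider
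\[
f_\alpha(w,x_1,x_2,x_3)=\Big(w^2,\ \frac{x_1}{16}+w,\ \frac{x_2}{8}+\alpha wx_3,\ \frac{x_3}{2}\Big),
\]
where $w,x_1,x_2\in\mathbb C$ and $x_3\in\mathbb R$. Both maps embed the six-dimensional region $|w|=1$, $|x_1|\le2$, $|x_2|\le4$, $|x_3|\le1$ into its interior. They coincide on their common attractor, the Smale solenoid in $x_2=x_3=0$, and they have the same SRB measure. With $h=\log2$, both have
\[
(\chi_1,\chi_2,\chi_3)=(4h,3h,h),\quad(m_1,m_2,m_3)=(2,2,1),\quad(\gamma_1,\gamma_2,\gamma_3)=(\tfrac14,0,0).
\]
The values of $\gamma_j$ follow from F3, because each stable manifold meets the attractor inside a single $W^1$. The ordering condition fails.

Let $\mu_0$ be uniform on $|w|=1$, $|x_1|\le1$, $|x_2|\le1$, $1/2\le x_3\le1$. The Attraction Hypothesis holds, with $Z$ distributed as $\mu$ and having the same $w$ as $X$. Use a product grid.

\stm{Proposition:}{For $L/\chi_1\le n\le L/\chi_2$,
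\[
S_\ze(n)=\Sigma_L(n)+\alpha\,(hn-L/4)+o(L).
\]
In particular, the two entropies differ by $L/12+o(L)$ at $n=\lfloor L/\chi_2\rfloor$.}

\pf In this range, $\Sigma_L(n)=-7L/4-7hn$.

Let $\alpha=0$ and $k=\lceil L/\chi_1\rceil$. At time $n\ge k$, the pair $(w,x_1)$ lies within $O(\ze)$ of a curve of length $O(2^k)$, the $k$-th image of the circle $x_1=0$. It therefore occupies $O(e^{5L/4})$ cells. The variables $x_2,x_3$ occupy $O(e^{3L-7hn})$ cells. Hence $S_\ze(n)\le\Sigma_L(n)+O(1)$, and (a) gives the converse.

Let $\alpha=1$. The ratio $y=x_2/x_3$ evolves by $(w,y)\mapsto(w^2,y/4+2w)$. This map preserves the set $|y|\le4$ and is injective on it. So the autonomous map of $(w,x_2,x_3)$ is injective on the invariant region $x_3>0$, $|x_2|\le4x_3$, which carries the ensemble. Its Jacobian is $2^{-6}$. The density of these four real variables at time $n$ is therefore at most $C2^{6n}$, and $H(\mu_n)\ge4L-6hn-O(1)$. This says that $S_\ze(n)\ge\Sigma_L(n)+hn-L/4-O(1)$. The bound (b) with $t=n$ gives the converse. \epf

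Thus both bounds of the theorem are attained on this interval. For $\alpha=1$, the slope of a thin filament of the ensemble records its past. The stationary measure does not see this record, because the filaments eventually shrink to points.

\section{Discussion}
{\bf 1.} The delay predicted by RC is proportional to $\log(1/\ze)$ for every dissipative system satisfying the Attraction Hypothesis, and in particular for transitive Anosov systems. Under the ordering condition the whole curve is known to leading order. Its break points give the rates $\chi_j$ with positive deficit, and its changes of slope give those deficits. The transient therefore measures the fractal geometry of the attractor.

\vskip 10pt\noindent
{\bf 2.} The errors are $o(L)$, so our statements about rates concern averages over times proportional to $L$, and not single steps. The cells have comparable size in all directions, and the system is fixed while $\ze\to0$. The results do not cover the dynamically shaped partitions of GD, or the macroscopic limit of BTV, in which the dynamics is rescaled together with the cells.

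\vskip 10pt\noindent
{\bf 3.} When the ordering condition fails, we have only bracketed the curve between the times $L/\chi_1$ and $L/\chi_r$. Subsection 5.3 shows that no formula in the exponents and partial dimensions alone can describe it there. The relaxation time is still $L/\chi_*$ if $c_r>0$. Whether this remains true when $c_r=0$ and the ordering condition fails is left open.

\begin{thebibliography}{99}
\bibitem{GC} G. Gallavotti and E.G.D. Cohen, J. Stat. Phys. {\bf 80}, 931 (1995).
\bibitem{G} P. Gaspard, {\it Chaos, Scattering and Statistical Mechanics}, Cambridge University Press (1998).
\bibitem{BTV} W. Breymann, T. T\'el and J. Vollmer, Chaos {\bf 8}, 396 (1998).
\bibitem{GD} T. Gilbert and J.R. Dorfman, J. Stat. Phys. {\bf 96}, 225 (1999).
\bibitem{RC} L. Rondoni and E.G.D. Cohen, {\it Gibbs entropy and irreversible thermodynamics}, Nonlinearity {\bf 13}, 1905 (2000); arXiv:cond-mat/9908367.
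\bibitem{Ru96} D. Ruelle, J. Stat. Phys. {\bf 85}, 1 (1996).
\bibitem{Ru79} D. Ruelle, Publ. Math. IH\'ES {\bf 50}, 27 (1979).
\bibitem{LY1} F. Ledrappier and L.-S. Young, {\it The metric entropy of diffeomorphisms, Part I}, Ann. Math. {\bf 122}, 509 (1985).
\bibitem{PS} C. Pugh and M. Shub, {\it Ergodic attractors}, Trans. Amer. Math. Soc. {\bf 312}, 1 (1989).
\bibitem{LY2} F. Ledrappier and L.-S. Young, {\it The metric entropy of diffeomorphisms, Part II}, Ann. Math. {\bf 122}, 540 (1985).
\bibitem{BP} L. Barreira and Ya. Pesin, {\it Nonuniform Hyperbolicity}, Cambridge University Press (2007).
\bibitem{KY} J.L. Kaplan and J.A. Yorke, Lecture Notes in Math. {\bf 730}, 204, Springer (1979).
\bibitem{CR} E.G.D. Cohen and L. Rondoni, Physica A {\bf 306}, 117 (2002).
\bibitem{GND} P. Gaspard, G. Nicolis and J.R. Dorfman, {\it Diffusive Lorentz gases and multibaker maps are compatible with irreversible thermodynamics}, arXiv:nlin/0210060.
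\bibitem{KT} V.V. Kozlov and D.V. Treschev, Theoret. Math. Phys. {\bf 151}, 539 (2007).
\bibitem{PT} G. Piftankin and D. Treschev, Regul. Chaotic Dyn. {\bf 15}, 575 (2010).
\bibitem{LB} V. Latora and M. Baranger, Phys. Rev. Lett. {\bf 82}, 520 (1999).
\bibitem{FPV} M. Falcioni, L. Palatella and A. Vulpiani, {\it The production rate of the coarse grained Gibbs entropy and the Kolmogorov--Sinai entropy: a real connection?}, arXiv:nlin/0407056.
\bibitem{F} I. Fouxon, {\it Construction and description of the stationary measure of weakly dissipative dynamical systems}, arXiv:1110.1625.
\bibitem{Y} L.-S. Young, Ergod. Th. Dynam. Sys. {\bf 2}, 109 (1982).
\bibitem{BPS} L. Barreira, Ya. Pesin and J. Schmeling, Ann. Math. {\bf 149}, 755 (1999).
\end{thebibliography}

\end{document}
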